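# Edge Universality for Correlated Random Matrices by Direct Comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the edge universality theorem of Alt, Erdős, Krüger and Schröder for real symmetric and complex Hermitian random matrices with general expectation and polynomially decaying correlations. It covers internal edges, identifies the eigenvalue labels exactly and gives a polynomial rate. It needs neither a local law for the correlated matrix nor the relaxation of Dyson Brownian motion.

## 1. Introduction

The eigenvalue fluctuations at a spectral edge of a large random matrix are expected to depend only on the symmetry class. Tracy and Widom [19] computed them for the GUE and GOE. They were extended to Wigner matrices by the moment method [17] and by resolvent comparison [9], and then to deformed Wigner matrices [12, 14].

Alt, Erdős, Krüger and Schröder [3] proved edge universality for correlated matrices at every regular edge of the self-consistent density. Their proof follows the three-step strategy. An optimal local law is derived from the diagrammatic estimates of [8] and a stability analysis of the matrix Dyson equation. The theorem of Landon and Yau [13] on Dyson Brownian motion then treats matrices with a small Gaussian component, and a comparison removes this component. Erdős, Henheik and Riabov [7] simplified the first step when each entry is independent of all but $N^{1/2-\mu}$ others, and kept the other two. Bourgade and Huang [6] recently showed that loop equations can replace the dynamics. Their criterion gives no rate and is typically verified with a local law.

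The present proof replaces the three steps by three observations.

First, we compare the matrix with its Gaussian counterpart using a test function that contains a smooth cutoff on the resolvent. Its derivatives obey deterministic bounds, so no estimate is needed along the interpolation. The test function also vanishes whenever an eigenvalue sits at a certain energy just beyond the edge. It can therefore record the number of eigenvalues below that energy and remain smooth, and the labels are transferred together with the statistics.

Second, the Gaussian counterpart contains a GOE/GUE component of order one. Removing it makes the Dyson equation stable at the edge. The shape analysis then reduces to the contraction principle, and only macroscopic information is needed about the remaining Gaussian matrix.

Third, the resulting deformed GOE/GUE can be joined to the undeformed one by a path along which eigenvalues may pass through infinity. This turns internal edges into extreme ones. One linear recursion shows that the edge statistics are constant along the path.

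Several ingredients come from earlier work. Cutoffs inside a compared observable appear in Tao and Vu [18], and the isotropic summation of third-order terms in Knowles and Yin [12]. Compensating a change of the deformation by a rescaling is the idea of Lee and Schnelli [14], and our identity (6.5) plays the role of their optical theorem. Section 3 is a standard use of characteristics [1, 11, 20]. The change of variables in Section 4 is free subordination [5]. In Section 5 the interpolation and the mass formula are those of [3], reproved by a factorisation in the spirit of Lehner [15]. Lemma A.1 is a simple case of the neighbourhood expansion of [8]. All these steps are proved below, and no result of [3] is used.

Section 2 states the theorem and the quoted results. Section 3 proves the one resolvent bound we need, Section 4 treats the Dyson equation, and Section 5 band rigidity. The two comparisons are carried out in Section 6.

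### Notations

We write $f\lesssim g$ for $f\le Cg$ and $f\sim g$ for $f\lesssim g\lesssim f$, also for quadratic forms. Constants may depend on the model parameters and on fixed numbers such as $\epsilon,\delta,k$, and $N$ is large. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O_D(N^{-D})$ for every $D$. We put $\langle R\rangle=N^{-1}\operatorname{Tr}R$ and $R_{xy}=\langle x,Ry\rangle$. The operator norm is $\|R\|$, and $n_-(R)$ is the number of negative eigenvalues.

Let $\vartheta=1$ in the real case and $\vartheta=0$ in the complex case. The GOE/GUE matrix $U$ has covariance $\mathbb E u_{ab}u_{cd}=(\delta_{ad}\delta_{bc}+\vartheta\delta_{ac}\delta_{bd})/N$ and eigenvalues $\mu_1\le\dots\le\mu_N$.

We fix a small $\epsilon>0$ and set
$$\psi=N^{-1/3},\qquad \eta=N^{-2/3+\epsilon}.$$
We write $f\lessapprox g$ or $f=\tilde O(g)$ if $|f|\lesssim N^{C\epsilon}g$ with an absolute constant $C$. Only a bounded number of derivatives and iterations will enter such bounds. A point $z\in\mathbb C$ is *microscopic* if $|z|\lessapprox\psi^2\lessapprox|\operatorname{Im}z|$. Finally, $\chi$ is a smooth nondecreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

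## 2. Main result

Let $H=A+W$ be a real symmetric or complex Hermitian $N\times N$ matrix with $A=\mathbb EH$ and eigenvalues $\lambda_1\le\dots\le\lambda_N$. Its self-energy is $\mathcal S[R]=\mathbb E\,WRW$. For $\operatorname{Im}z>0$ the *matrix Dyson equation* (MDE)
$$-M^{-1}=z-A+\mathcal S[M]\tag{2.1}$$
has a unique solution $M(z)$ with $\operatorname{Im}M>0$ [10]. It is the Stieltjes transform of a positive matrix-valued measure of total mass $1$. Under (A) and (E) below, the normalised trace of this measure has a continuous density $\varrho$ with bounded support [2, Propositions 2.1 and 2.2].

The assumptions are those of [3]. Entries are labelled by $\alpha=(a,b)$ and joint cumulants are denoted by $\kappa$. Since $w_{ba}=\overline{w_{ab}}$, the Euclidean distance $d$ between labels is taken modulo transposition.

**(A)** $\|A\|\lesssim1$.

**(B)** $\mathbb E|\sqrt Nw_\alpha|^q\le C_q$ for all $q$ and $\alpha$.

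**(CD)** For some $s>12$ and all square integrable functions $f_i$ of the entries,
$$|\kappa(f_1,f_2)|\lesssim\frac{\|f_1\|_2\|f_2\|_2}{1+d(\operatorname{supp}f_1,\operatorname{supp}f_2)^s},\tag{2.2}$$
where $\operatorname{supp}f$ is the set of labels on which $f$ depends. For $q\ge3$, $|\kappa(f_1,\dots,f_q)|\le C_q\prod|\kappa(f_i,f_j)|$, the product running over the edges of a minimal spanning tree of the supports.

**(E)** $\mathcal S[R]\sim\langle R\rangle$ for all $R\ge0$.

**(F)** $N\,\mathbb E|\operatorname{Tr}BW|^2\gtrsim\operatorname{Tr}B^2$ for all $B$ in the symmetry class of $H$.

**(G)** $\|M(z)\|\lesssim1$ when $\operatorname{Re}z$ lies in a fixed neighbourhood of the edge $\tau_0$.

Our arguments use the higher cumulant bound only for single entries, in the form
$$|\kappa(\alpha_1,\dots,\alpha_q)|:=|\kappa(w_{\alpha_1},\dots,w_{\alpha_q})|\lesssim N^{-q/2}\sum_{T}\prod_{\{i,j\}\in T}(1+d(\alpha_i,\alpha_j))^{-s},\tag{2.3}$$
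where $T$ runs over the trees on $\{1,\dots,q\}$.

A right edge $\tau_0$ of $\operatorname{supp}\varrho$ is *regular*, with slope $\gamma\sim1$, if
$$\lim_{\tau\uparrow\tau_0}\frac{\pi\varrho(\tau)}{\sqrt{\tau_0-\tau}}=\gamma^{3/2},\tag{2.4}$$
the limit being taken within the support. The constants in these conditions are the *model parameters*.

**Theorem 2.1 (Edge universality [3]).** *Assume (A)–(G) at a regular right edge $\tau_0$. Then $i_0=N\int_{-\infty}^{\tau_0}\varrho$ is an integer, and the following hold.*

*(i) There is $\delta_0\sim1$ such that for each fixed $\delta>0$, w.o.p., $|\lambda_{i_0}-\tau_0|\le\delta$ and $\lambda_{i_0+1}\ge\tau_0+\delta_0$. Here $\lambda_{N+1}=\infty$.*

*(ii) There is $c>0$ such that for fixed $k$ and all $F:\mathbb R^{k+1}\to\mathbb R$ with $\|F\|_\infty+\|\nabla F\|_\infty\lesssim1$,*
$$\Big|\mathbb EF\Big(\big(\gamma N^{2/3}(\lambda_{i_0-j}-\tau_0)\big)_{j=0}^k\Big)-\mathbb EF\Big(\big(N^{2/3}(\mu_{N-j}-2)\big)_{j=0}^k\Big)\Big|\lesssim N^{-c}.$$

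**Remark 2.2.** Left edges follow by considering $-H$. We also recover band rigidity (Corollary 5.2). We bypass the optimal local law of [3] and do not reprove it. Nor do we treat the non-metric variant of (CD) mentioned there in a remark.

### Quoted results

Let $Y$ be a Hermitian random matrix. Choose Hermitian $A_j$ such that $\sum_j\xi_jA_j$, with independent standard Gaussians $\xi_j$, has the covariance of $Y$. Let $l_j$ be the creation operators on the full Fock space with vacuum $\Omega$, so that $l_i^*l_j=\delta_{ij}$ and $l_j^*\Omega=0$. The *free model* of $Y$ is
$$\mathsf X=\mathbb EY+\mathsf L+\mathsf L^*,\qquad \mathsf L=\sum_jA_j\otimes l_j.$$
Let $\mathsf E$ denote compression to $\mathbb C^N\otimes\Omega$.

**(Q1)** [15, 16] The matrix $\mathsf E(\mathsf X-z)^{-1}$ is the solution of the MDE of $Y$. The state $\langle\mathsf E(\cdot)\rangle$ is a trace on the $C^*$-algebra generated by the matrices and the $l_j+l_j^*$.

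**(Q2)** [4, Theorems 2.1 and 2.8] Let $Y$ be Gaussian with bounded self-energy, and let the covariance matrix of its entries have norm $O(1/N)$. Then for fixed $\delta>0$, w.o.p. $\operatorname{Spec}Y\subset\operatorname{Spec}\mathsf X+[-\delta,\delta]$. Moreover
$$\|\mathbb E(Y-z)^{-1}-\mathsf E(\mathsf X-z)^{-1}\|\lesssim N^{-1}|\operatorname{Im}z|^{-5}.$$

**(Q3)** For the GOE/GUE and fixed $j$, w.o.p. $|\mu_{N-j}-2|\le\eta/2$; see e.g. [9, Theorem 2.2].

The last result is the global law. It is used only for part (i) of the theorem.

**(Q4)** [8, Theorem 2.1 and Corollary 2.3] Assume (A), (B), (CD), (E) and fix $\delta>0$. Then w.o.p. $\operatorname{Spec}H\subset\operatorname{supp}\varrho+[-\delta,\delta]$. For bounded $z$ with $\operatorname{Im}z\ge\delta$, w.o.p. $|\langle(H-z)^{-1}-M(z)\rangle|\le\delta$.

### Normalisation

The theorem is invariant under multiplying $H$ by a positive constant. By (F) we may therefore assume that the covariance of $W$ dominates that of $U$. The Gaussian matrix with the mean and covariance of $H$ is then $V+U$, where $V$ is Gaussian, independent of $U$, and has mean $A$. We take both independent of $H$. The self-energy $\mathcal S_V$ of $V$ satisfies
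$$\mathcal S_0[R]:=\mathcal S[R]-\langle R\rangle=\mathcal S_V[R]+\vartheta R^t/N.\tag{2.5}$$
In particular $\mathcal S_0$ preserves positivity. By (2.3) and the Schur test, (Q2) applies to $V$.

## 3. A resolvent bound for the deformed GOE/GUE

Call a matrix $g$ in the symmetry class of $U$ *critical* if it is invertible and
$$\|g\|\lesssim1,\qquad\langle g^2\rangle=1,\qquad-\langle g^3\rangle\gtrsim1.$$
No bound on $g^{-1}$ is required. We set
$$K_g=g^{-1}+\langle g\rangle+U,\qquad\gamma_g=(-\langle g^3\rangle)^{-1/3}.$$

**Proposition 3.1.** *Let $g$ be deterministic and critical, and let $G(z)=(K_g-z)^{-1}$. For deterministic unit vectors $x,y$, w.o.p. $|(G(\mathrm i\eta)-g)_{xy}|\lesssim\sqrt\eta$.*

One spectral parameter is enough. For the resolvent of any Hermitian $K$ we have $G(z)-G(\mathrm i\eta)=(z-\mathrm i\eta)G(\mathrm i\eta)\,(K-\mathrm i\eta)G(z)\,G(\mathrm i\eta)$. The Ward identity $G^*G=\operatorname{Im}G/\operatorname{Im}z$ therefore gives
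$$|G_{xy}(z)-G_{xy}(\mathrm i\eta)|\le\frac{|z-\mathrm i\eta|}{\eta}\Big(1+\frac{|z-\mathrm i\eta|}{|\operatorname{Im}z|}\Big)\sqrt{\operatorname{Im}G_{xx}(\mathrm i\eta)\operatorname{Im}G_{yy}(\mathrm i\eta)}.\tag{3.1}$$
Hence the proposition implies that w.o.p. $(G(z)-g)_{xy}=\tilde O(\psi)$ for all microscopic $z$.

*Proof of Proposition 3.1.* Put $R=(g^{-1}-\xi)^{-1}=g+\xi g^2+\cdots$ and $m=\langle R\rangle$. Then $\xi-m+\langle g\rangle=\gamma_g^{-3}\xi^2+O(|\xi|^3)$. By Rouché's theorem this equals $\mathrm i\eta$ for some $\xi=(1+o(1))e^{\mathrm i\pi/4}\gamma_g^{3/2}\sqrt\eta$. For this $\xi$ we have $\sigma:=\operatorname{Im}m\sim\sqrt\eta$ and $\|R-g\|\lesssim\sigma$.

Let $U_t$ be a matrix Brownian motion with $U_1=U$, and define
$$G_t=(g^{-1}+U_t-\xi+tm)^{-1},\qquad\eta_t=\operatorname{Im}(\xi-tm)=\eta+(1-t)\sigma.$$
Then $G_0=R$ and $G_1=G(\mathrm i\eta)$. With $\Lambda_t=\langle G_t\rangle-m$, Itô's formula reads
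$$\mathrm dG_t=-G_t\,\mathrm dU_t\,G_t+\Lambda_tG_t^2\,\mathrm dt+\vartheta N^{-1}G_t^3\,\mathrm dt.\tag{3.2}$$
Stop the process when $|\Lambda_t|$ reaches $\sigma/\log N$, or when $|(G_t-R)_{vw}|$ reaches $\sigma$ for some $v,w\in\{x,y\}$. Until then the Ward identity gives
$$\langle|G_t|^2\rangle\le\Big(1+\frac1{\log N}\Big)\frac\sigma{\eta_t},\qquad\|G_tv\|^2=\|G_t^*v\|^2\lesssim\frac\sigma{\eta_t}.$$
Since $\sigma\,\mathrm dt=-\mathrm d\eta_t$, the quadratic variations of $\Lambda_t$ and $(G_t)_{vw}$ are at most of order
$$\int_0^t\frac{\sigma\,\mathrm dr}{N^2\eta_r^3}\le\frac1{(N\eta_t)^2}\qquad\text{and}\qquad\int_0^t\frac{\sigma^2\,\mathrm dr}{N\eta_r^2}\le\frac\sigma{N\eta}.$$
The last term of (3.2) contributes $O(1/(N\eta_t))$ to both processes. Apply the exponential martingale inequality on each dyadic scale of $\eta_t$. W.o.p., up to the stopping time,
$$|\Lambda_t|\le\frac{N^{\epsilon/4}}{N\eta_t}+\Big(1+\frac1{\log N}\Big)\int_0^t\frac\sigma{\eta_r}|\Lambda_r|\,\mathrm dr.$$
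The Gronwall factor between times $r$ and $t$ is $(\eta_r/\eta_t)^{1+1/\log N}\lesssim\eta_r/\eta_t$. Thus $|\Lambda_t|\lesssim N^{\epsilon/2}/(N\eta_t)$, and (3.2) gives
$$|(G_t-R)_{vw}|\lesssim N^{\epsilon/2}\Big(\sqrt{\frac\sigma{N\eta}}+\frac1{N\eta}\Big).$$
As $N\eta\sigma\sim N^{3\epsilon/2}$, both bounds are $O(N^{-\epsilon/4}\sigma)$. So w.o.p. the process is not stopped before time $1$. ∎

## 4. Analysis of the Dyson equation at the edge

Let $M$ be Hermitian and let $\mathcal T$ be a positivity preserving map, with $\|M\|+\|M^{-1}\|+\|\mathcal T\|\lesssim1$. Call $(M,\mathcal T)$ *stable* if $\mathcal L=M\mathcal T[\cdot]M$ satisfies $\mathcal L[B]\le(1-c)B$ for some matrix $B\sim1$ and some $c\sim1$.

Every Hermitian matrix of norm one lies between $-CB$ and $CB$. Stability therefore implies $\|\mathcal L^n\|\lesssim(1-c)^n$ and $\|(1-\mathcal L)^{-1}\|\lesssim1$. Consider the equation
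$$M^{-1}-R^{-1}=\zeta+\mathcal T[R-M].\tag{4.1}$$
For $\Delta=R-M$ it reads $(1-\mathcal L)[\Delta]=\zeta M^2+M(\zeta+\mathcal T[\Delta])\Delta$. By the contraction principle it has a unique solution $R(\zeta)$ near $M$. This solution is analytic on a disc of radius $\sim1$ and, by uniqueness, Hermitian for real $\zeta$. Its first two Taylor coefficients are
$$R_1=(1-\mathcal L)^{-1}[M^2],\qquad R_2=(1-\mathcal L)^{-1}\big[M(1+\mathcal T[R_1])R_1\big].\tag{4.2}$$

**Proposition 4.1.** *There is a Hermitian solution $M_0$ of (2.1) at $z=\tau_0$ such that $(M_0,\mathcal S_0)$ and $(M_0,\mathcal S_V)$ are stable. For the first pair,*
$$\langle R_1\rangle=1,\qquad\langle R_2\rangle=-\gamma^{-3}.\tag{4.3}$$
*For some $\delta_0\sim1$ the density $\varrho$ vanishes on $[\tau_0,\tau_0+2\delta_0]$. On $\{|z-\tau_0|\le2\delta_0,\ \operatorname{Im}z\ge0\}$ the function $M$ is continuous, $M(\tau_0)=M_0$, and*
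$$\langle M(z)\rangle=\langle M_0\rangle+\gamma^{3/2}\sqrt{z-\tau_0}+O(|z-\tau_0|).\tag{4.4}$$

*Proof.* All limits in this proof are taken at fixed $N$. Choose $\tau_n\uparrow\tau_0$ with $\varrho(\tau_n)>0$. By (G), $M(\tau_n+\mathrm iy)$ has a bounded limit point $M_n$ as $y\downarrow0$. It solves (2.1) at $\tau_n$, so $\operatorname{Im}M_n=M_n\mathcal S[\operatorname{Im}M_n]M_n^*$.

Along a subsequence, $M_n\to M_0$ and $\operatorname{Im}M_n/\langle\operatorname{Im}M_n\rangle\to B\ge0$. Since $\varrho(\tau_n)\to0$, the matrix $M_0$ is Hermitian, and (2.1) bounds its inverse. We have $\langle B\rangle=1$ and $B=M_0\mathcal S[B]M_0$, so $B\sim1$ by (E). Hence
$$M_0\mathcal S_V[B]M_0\le M_0\mathcal S_0[B]M_0=B-M_0^2\le(1-c)B.$$
This proves stability, and shows that $R_1=B$ for the pair $(M_0,\mathcal S_0)$.

For this pair put $\phi(\zeta)=\zeta-\langle R(\zeta)-M_0\rangle=-\langle R_2\rangle\zeta^2+O(|\zeta|^3)$. By (4.1), $R(\zeta)$ solves (2.1) at $z=\tau_0+\phi(\zeta)$. Conversely, uniqueness gives $M_n=R(\zeta_n)$ for large $n$, where $\zeta_n=x_n+\mathrm iy_n:=\tau_n-\tau_0+\langle M_n-M_0\rangle\to0$. Here $y_n=\pi\varrho(\tau_n)$, so (2.4) says that
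$$\phi(\zeta_n)=\tau_n-\tau_0=-(\gamma^{-3}+o(1))\,y_n^2.\tag{4.5}$$
Let $a\zeta^j$ be the leading term of $\phi$, whose coefficients are real. If $y_n=o(|x_n|)$ along a subsequence, then $0=\operatorname{Im}\phi(\zeta_n)=(1+o(1))jax_n^{j-1}y_n$, which is impossible. Thus $|\zeta_n|=O(y_n)$, and (4.5) forces $j=2$. The imaginary part of (4.5) now gives $x_n=o(y_n)$, and its real part gives $a=\gamma^{-3}$. This proves (4.3).

It follows that $\sqrt{\phi(\zeta)}=\gamma^{-3/2}\zeta+O(|\zeta|^2)$ is conformal on a disc of radius $\sim1$ and real on the real axis. Inverting it, we solve $z=\tau_0+\phi(\zeta)$ by $\zeta(z)=\gamma^{3/2}\sqrt{z-\tau_0}+O(|z-\tau_0|)$. This is real for $z\ge\tau_0$ and lies in the upper half plane when $z$ does. In the latter case $\operatorname{Im}R(\zeta)=(B+O(|\zeta|))\operatorname{Im}\zeta>0$. Therefore $M(z)=R(\zeta(z))$, which gives the remaining claims. ∎

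## 5. Band rigidity

**Proposition 5.1.** *Let $W'$ be $W$ or $V-A$, with self-energy $\mathcal S'$, and let $(M,\mathcal S')$ be stable. Put $Y=M^{-1}+\mathcal S'[M]+W'$. Its free model satisfies*
$$\|\mathsf X^{-1}\|\lesssim1,\qquad\mathsf E\mathsf X^{-1}=M,\qquad N\langle\mathsf E\,\mathbf 1(\mathsf X<0)\rangle=n_-(M).\tag{5.1}$$
*Moreover, w.o.p. $\|Y^{-1}\|\lesssim1$ and $n_-(Y)=n_-(M)$.*

*Proof.* For $\theta\in[0,1]$ let $Y_\theta=M^{-1}+\theta^2\mathcal S'[M]+\theta W'$, with free model $\mathsf X_\theta$. Put $\mathsf T=\mathsf LM$, where $\mathsf L$ belongs to $W'$. Since $\mathsf L^*R\mathsf L=\mathcal S'[R]$ for every matrix $R$, we have
$$M\mathsf X_\theta M=(1+\theta\mathsf T)^*M(1+\theta\mathsf T),\qquad\|\mathsf T^n\|^2=\|\mathcal L^n[1]\|\lesssim(1-c)^n.$$
So $\mathsf X_\theta^{-1}=M(1+\theta\mathsf T)^{-1}M^{-1}(1+\theta\mathsf T^*)^{-1}M$ is bounded uniformly in $\theta$. Its compression is $M$, because $\mathsf T^*$ vanishes on $\mathbb C^N\otimes\Omega$. The projections $\mathbf 1(\mathsf X_\theta<0)$ are norm continuous in $\theta$, hence unitarily equivalent in the algebra of (Q1). They therefore have equal trace. As $\mathsf X_0=M^{-1}$, this proves (5.1).

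Now use the spectral inclusion (Q2) if $W'=V-A$, and (Q4) with (Q1) if $W'=W$. It gives $\|W'\|\lesssim1$ w.o.p., so that $Y_\theta$ is Lipschitz in $\theta$. For each fixed $\theta$ it also gives $\operatorname{dist}(0,\operatorname{Spec}Y_\theta)\ge c'$ w.o.p., where $c'\sim1$ does not depend on $\theta$. Taking a fine $N$-independent grid, we see that w.o.p. no eigenvalue of $Y_\theta$ crosses zero. ∎

**Corollary 5.2 (Band rigidity).** *If $|\tau|\lesssim1$ and $\operatorname{dist}(\tau,\operatorname{supp}\varrho)\gtrsim1$, then $N\int_{-\infty}^\tau\varrho=n_-(M(\tau))$. W.o.p. this is the number of eigenvalues of $H$ below $\tau$.*

*Proof.* By the Stieltjes representation, $M=M(\tau)$ is Hermitian and bounded, and $B=M'(\tau)\sim1$. The MDE bounds $M^{-1}$, and its derivative reads $M\mathcal S[B]M=B-M^2$. Hence $(M,\mathcal S)$ is stable. Apply Proposition 5.1, in which $Y=H-\tau$. ∎

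The matrix $M(\tau)$ is Hermitian, invertible and continuous on $[\tau_0,\tau_0+\delta_0]$. The deterministic part of the corollary thus gives $i_0=n_-(M_0)$. By (4.4) we also have $i_0\gtrsim N$.

*Proof of Theorem 2.1(i).* We may assume $\delta\le\delta_0$. The corollary at $\tau_0+\delta$ and $\tau_0+\delta_0$ gives $\lambda_{i_0}<\tau_0+\delta$ and $\lambda_{i_0+1}\ge\tau_0+\delta_0$ w.o.p. If also $\lambda_{i_0}<\tau_0-\delta$, then $\operatorname{Im}\langle(H-\tau_0-\mathrm iy)^{-1}\rangle\le y/\delta^2$. But $\operatorname{Im}\langle M(\tau_0+\mathrm iy)\rangle\sim\sqrt y$ by (4.4), so (Q4) with a small fixed $y$ excludes this w.o.p. ∎

The second application identifies the Gaussian matrix as a critical deformation of $U$.

**Proposition 5.3.** *W.o.p. there are a critical $g$ and a real $\omega$, depending only on $V$, such that*
$$V+U-\tau_0=K_g+\omega,\qquad n_-(g)=i_0,\qquad|\omega|+|\gamma_g-\gamma|\lessapprox N^{-1}.$$
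*For deterministic unit vectors $x,y$, w.o.p. $(g-M_0)_{xy}=\tilde O(N^{-1/2})$.*

*Proof.* Apply Proposition 5.1 to $(M_0,\mathcal S_V)$. With $\xi_0=\tau_0+\langle M_0\rangle$ we have $Y=V-\xi_0-\vartheta M_0^t/N$. So w.o.p. $r=(V-\xi_0)^{-1}=Y^{-1}+O(1/N)$ is bounded and $n_-(r)=i_0$.

By (Q1) and (5.1), $\mathsf E(\mathsf X-\zeta)^{-1}$ is the solution of (4.1) for $(M_0,\mathcal S_V)$. Since $\|\mathcal S_V-\mathcal S_0\|\le1/N$, formulas (4.2) and (4.3) give
$$\langle\mathsf E\mathsf X^{-2}\rangle=1+O(1/N),\qquad\langle\mathsf E\mathsf X^{-3}\rangle=-\gamma^{-3}+O(1/N).$$
For $j\le3$ take a fixed $f\in C_c^\infty(\mathbb R)$ that equals $x^{-j}$ on a fixed neighbourhood of $\operatorname{Spec}\mathsf X$. By (Q2) and the Helffer–Sjöstrand formula, $f(Y)=Y^{-j}$ w.o.p. and $\|\mathbb Ef(Y)-\mathsf E\mathsf X^{-j}\|\lesssim1/N$. In the Frobenius norm, $f(Y)$ is an $O(N^{-1/2})$-Lipschitz function of independent standard Gaussians. Gaussian concentration therefore gives, w.o.p.,
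$$\big(\langle r\rangle,\langle r^2\rangle,\langle r^3\rangle\big)=\big(\langle M_0\rangle,1,-\gamma^{-3}\big)+\tilde O(1/N),\qquad(r-M_0)_{xy}=\tilde O(N^{-1/2}).$$
Near $\xi_0$ the function $\xi\mapsto\langle(V-\xi)^{-2}\rangle$ has derivative close to $-2\gamma^{-3}$. It therefore equals $1$ at some $\xi_1=\xi_0+\tilde O(1/N)$. Take $g=(V-\xi_1)^{-1}$ and $\omega=\xi_1-\tau_0-\langle g\rangle$. ∎

## 6. Proof of universality

An *edge observable* is a family of functions of a Hermitian matrix $K$ of the form
$$\mathcal O_n(K)=\mathbf 1\{n_-(K-2\eta)=n\}\,\Psi(X(K)),\qquad X_j(K)=\int\operatorname{Tr}(K-z)^{-1}\,\nu_j(\mathrm dz),$$
with the following properties.

- There are $\tilde O(1)$ statistics $X_j$, and they are real.
- Each $\nu_j$ is a complex measure on microscopic points, with total mass zero and total variation $\tilde O(\psi^2)$.
- The function $\Psi$ is smooth, takes values in $[0,1]$, and has derivatives $\tilde O(1)$.
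- If $2\eta\in\operatorname{Spec}K$, then $\Psi$ vanishes in a neighbourhood of $X(K)$.

By the last property $\mathcal O_n$ is smooth, and the indicator behaves as a constant under differentiation. The two comparisons hold for every edge observable.

**Proposition 6.1.** *If $g$ is deterministic and critical, then $\mathbb E\,\mathcal O_{n_-(g)}(\gamma_gK_g)=\mathbb E\,\mathcal O_N(U-2)+\tilde O(\psi)$.*

**Proposition 6.2.** *We have $\mathbb E\,\mathcal O_{i_0}(\gamma(H-\tau_0))\ge\mathbb E\,\mathcal O_{i_0}(\gamma(V+U-\tau_0))-\tilde O(N^{-1/12})$.*

We first deduce the theorem from them.

*Proof of Theorem 2.1(ii).* We may assume $0\le F\le1$. Mollifying at a cost $O(N^{-\epsilon})$, we may also assume that the derivatives of $F$ are $\tilde O(1)$. Write $F_n(K)=F\big((N^{2/3}\lambda_{n-j}(K))_{j=0}^k\big)$.

Let $\ell=N^{-2/3-\epsilon}$ and $E_m=-\eta+m\ell$, for all $m\ge0$ with $E_m+\ell\le2\eta$. Choose smooth functions, with $j$-th derivatives $O(\ell^{-j})$, such that
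$$\mathbf 1_{[E_m+\ell,2\eta]}\le f_m\le\mathbf 1_{[E_m,3\eta]},\qquad\mathbf 1_{[2\eta,3\eta]}\le f_*\le\mathbf 1_{[\eta,4\eta]}.$$
Lemma A.2 provides statistics $X_m,X_*$ of the required form within $O(N^{-9})$ of $\operatorname{Tr}f_m(K)$ and $\operatorname{Tr}f_*(K)$. We obtain an edge observable by setting
$$\Psi=\chi(1-2X_*)\,\chi(X_0-k)\,F(N^{2/3}y_0,\dots,N^{2/3}y_k),\qquad y_j=-\eta+\ell\sum_m\chi(X_m-j).$$

To evaluate it, replace the statistics by the exact traces, at a negligible cost. If the result is nonzero, then $\lambda_n(K)<2\eta$, $\lambda_{n+1}(K)>3\eta$ and $\lambda_{n-k}(K)\ge-\eta$. The $m$-th summand in $y_j$ is then $1$ for $E_m+\ell\le\lambda_{n-j}(K)$ and $0$ for $E_m>\lambda_{n-j}(K)$. So $|y_j-\lambda_{n-j}(K)|\le\ell$. For $K=U-2$ and $n=N$, the indicator and both prefactors equal $1$ w.o.p. by (Q3). Hence
$$F_n(K)\ge\mathcal O_n(K)-O(N^{-\epsilon})\ \text{ for all }K,\qquad\mathbb E\,\mathcal O_N(U-2)=\mathbb EF_N(U-2)+O(N^{-\epsilon}).\tag{6.1}$$

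Now condition on $V$ and take $g,\omega$ from Proposition 5.3. Let $G$ be the resolvent of $K_g$. Then
$$X_j(a(K_g+b))=a^{-1}\int\operatorname{Tr}G(z/a-b)\,\nu_j(\mathrm dz).$$
By Proposition 3.1 and the Ward identity, w.o.p. $\operatorname{Tr}G\lessapprox N$ and $\operatorname{Tr}G^2\lessapprox\psi^{-4}$ at microscopic points. Moving $(a,b)$ along the segment from $(\gamma,\omega)$ to $(\gamma_g,0)$ therefore changes $\mathcal O_{i_0}(a(K_g+b))$ by $\tilde O(N^{-1}\psi^2\psi^{-4})=\tilde O(\psi)$. Combining this with (6.1) and the two propositions gives
$$\mathbb EF_{i_0}(\gamma(H-\tau_0))\ge\mathbb EF_N(U-2)-O(N^{-\epsilon})-\tilde O(N^{-1/12}).$$
The same bound for $1-F$ is the reverse inequality. Choosing $\epsilon$ small proves the claim with $c=\epsilon$. ∎

### 6.1. Removing the deformation

*Proof of Proposition 6.1.* By the invariance of $U$ we may take $g$ diagonal. For $t\in[0,1]$ put
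$$h_t=(1-t)g-t,\qquad g_t=h_t/\langle h_t^2\rangle^{1/2}.$$
The inequality $(x+t)^3\ge x^3+t^3/4$ gives $-\langle h_t^3\rangle\ge-(1-t)^3\langle g^3\rangle+t^3/4\gtrsim1$. Hence $\langle h_t^2\rangle\sim1$ and $\dot g_t$ is bounded. Moreover $g_t$ is critical, uniformly in $t$, except at finitely many times at which it is singular.

Let $e(t)$ be the left side of the proposition for $g_t$. Since $g_1=-1$, we have $e(1)=\mathbb E\,\mathcal O_N(U-2)$. We show that $e$ has no jumps and that $e'=\tilde O(\psi)$ away from the singular times. We drop the index $t$ and write $K=K_g$, $G(z)=(K-z)^{-1}$ and $m_j=\langle g^j\rangle$.

**Singular times.** The matrix
$$J(z)=\begin{pmatrix}U+m_1-z&1\\1&-g\end{pmatrix}$$
is continuous in $t$ and invertible for non-real $z$. When $g$ is invertible, $G(z)$ is the upper left block of $J(z)^{-1}$. So $X(\gamma_gK)$ extends continuously to all $t$. The Schur complement also gives
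$$n_-(J(2\eta/\gamma_g))=N-n_-(g)+n_-(\gamma_gK-2\eta).$$
The indicator in the observable is therefore $\mathbf 1\{n_-(J(2\eta/\gamma_g))=N\}$. At any given time, $\det J(2\eta/\gamma_g)$ is a polynomial in $U$ which is nonzero when the upper left block vanishes. Thus the indicator is almost surely constant near that time. By dominated convergence $e$ has no jumps.

**The recursion.** Fix a nonsingular time and put $u(z)=\langle G(z)\rangle-m_1$. A *weight* $\varphi$ is a product of the indicator, a partial derivative of $\Psi$ at $X(\gamma_gK)$, and boundedly many factors $u(w)/\psi$ with $w$ microscopic. Let $\mathcal P$ be the class of expressions
$$P=\int\varphi\,G(z)\,\mathrm d\nu(\varphi,z),$$
where $\nu$ is a deterministic complex measure of variation $\tilde O(1)$ on weights and microscopic points. We regard $\nu$ as part of $P$ and set
$$c_0(P)=\mathbb E\int\varphi\,\mathrm d\nu,\qquad c_1(P)=\mathbb E\int\varphi\,z\,\mathrm d\nu.$$
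Proposition 3.1, together with $\|G(z)\|\le N$ on the exceptional event, gives $\mathbb E|\varphi|\lessapprox1$ and $\mathbb E\langle DP\rangle\lessapprox\|D\|$ for deterministic diagonal $D$.

Products of resolvents are reduced to single resolvents by
$$G(z_1)\cdots G(z_r)=\frac1{2\pi\mathrm i}\oint\frac{G(w)\,\mathrm dw}{\prod_i(w-z_i)}.\tag{6.2}$$
The contour consists of two microscopic rectangles, one in each half plane, which enclose the $z_i$ at distance at least $\frac12\min|\operatorname{Im}z_i|$. For $r=2,3$ the measure in (6.2) has mass zero and variation $\tilde O(\psi^{2-2r})$. Its first moment is $1$ for $r=2$ and $0$ for $r=3$.

Define gradients by $\mathrm d\varphi=\operatorname{Tr}(\nabla\varphi\,\mathrm dK)$. Insert the identity $G=g+(z-m_1)gG-gUG$ into $\mathbb E\langle DP\rangle$ and integrate by parts in $U$. This gives
$$\mathbb E\langle DP\rangle=\langle Dg\rangle c_0(P)+\psi\,\mathbb E\langle DgP^+\rangle,\tag{6.3}$$
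where
$$\psi P^+=\int\Big[(z+u(z))\varphi\,G(z)+\frac\vartheta N\varphi\,G(z)^2-\frac{1+\vartheta}N\nabla\varphi\,G(z)\Big]\mathrm d\nu.$$
The essential point is that $P^+$ does not depend on $D$.

Since $\nabla\operatorname{Tr}G(w)=-G(w)^2$, the gradient of a weight is an integral of weights times $G(w)^2$, with variation $\tilde O(\psi^2)$. By (6.2) and $N^{-1}=\psi^3$ we conclude that $P^+\in\mathcal P$, so (6.3) can be iterated. The moments of the measure in (6.2) give
$$\psi c_0(P^+)=\mathbb E\langle P\rangle-m_1c_0(P)+c_1(P),\qquad\psi c_1(P^+)=\mathbb E\int\varphi\Big(z^2+zu(z)+\frac\vartheta N\Big)\mathrm d\nu.\tag{6.4}$$
Take $D=1$ and recall that $m_2=1$. Three steps of (6.3) yield
$$\mathbb E\langle P\rangle=m_1c_0(P)+\psi c_0(P^+)+\psi^2m_3c_0(P^{++})+\tilde O(\psi^3).$$
Comparing with (6.4), we find that every $P\in\mathcal P$ satisfies
$$\psi^2m_3\,c_0(P^{++})=-c_1(P)+\tilde O(\psi^3).\tag{6.5}$$

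**The cancellation.** Now let $P$ be the gradient of $K\mapsto\mathcal O_{n_-(g)}(\gamma_gK)$, and let $D=-\dot gg^{-2}$. Since $\dot K=D+\dot m_1$ and $\dot\gamma_g/\gamma_g=-\dot m_3/(3m_3)$,
$$\frac{e'(t)}N=\mathbb E\langle DP\rangle+\dot m_1\mathbb E\langle P\rangle-\frac{\dot m_3}{3m_3}\mathbb E\langle KP\rangle.\tag{6.6}$$
The matrix $P$ is a sum of weights times $-\gamma_g^{-1}\int G(z/\gamma_g)^2\,\nu_j(\mathrm dz)$. By (6.2) it lies in $\mathcal P$ and $c_0(P)=0$. Also $c_1(P)=0$, because each $\nu_j$ has mass zero.

Using $KG(z)=1+zG(z)$, then (6.4), and then (6.5) for $P^+$, we obtain
$$\mathbb E\langle P\rangle=\psi c_0(P^+),\qquad\mathbb E\langle KP\rangle=\psi c_1(P^+)+\tilde O(\psi^4)=-\psi^3m_3\,c_0(P^{+++})+\tilde O(\psi^4).$$
Finally, $\langle Dg^{j+1}\rangle=-\dot m_j/j$ for $j\ge1$, where $\dot m_2=0$, and $Dg^4$ is bounded. Four steps of (6.3) give
$$\mathbb E\langle DP\rangle=-\psi\,\dot m_1c_0(P^+)-\tfrac13\psi^3\dot m_3\,c_0(P^{+++})+\tilde O(\psi^4).$$
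The main terms in (6.6) cancel, and $e'(t)=\tilde O(N\psi^4)=\tilde O(\psi)$. ∎

### 6.2. Green's function comparison with a cutoff

*Proof of Proposition 6.2.* Let $L=N^{4/25}$ and $\mathcal N(\alpha)=\{\beta:d(\alpha,\beta)\le L\}$. Let $\mathcal A_q$ be the set of tuples $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_q)$ with all $\alpha_i\in\mathcal N(\alpha_1)$. We write $E_\alpha$ for the matrix units. Derivatives of functions on Hermitian matrices are extended complex-linearly, and $\partial_\alpha$ is the derivative in the direction $E_\alpha$.

**The cutoff.** Define the deterministic Hermitian matrix
$$Q=\sum_{\boldsymbol\alpha\in\mathcal A_3}\kappa(\boldsymbol\alpha)\sum_{\pi\in S_3}E_{\alpha_{\pi(1)}}M_0E_{\alpha_{\pi(2)}}M_0E_{\alpha_{\pi(3)}}.$$
Let $\mathcal V$ consist of the standard basis vectors and the normalised nonzero columns of $Q$. For a Hermitian matrix $Y$ put $G(z)=(Y-\tau_0-z)^{-1}$ and $\Delta=G-M_0$. With $p=\lceil3/\epsilon\rceil$ define
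$$\Phi(Y)=\sum_{x,y\in\mathcal V}\Big|\frac{\Delta_{xy}(\mathrm i\eta)}{N^\epsilon\psi}\Big|^{2p},\qquad\mathcal F(Y)=\chi(2-\Phi(Y))\,\mathcal O_{i_0}(\gamma(Y-\tau_0)).$$
For $Y=V+U$, Propositions 3.1 and 5.3 with (3.1) give $|\Delta_{xy}(\mathrm i\eta)|\lesssim N^{\epsilon/2}\psi$ w.o.p. Then $\Phi\le1$ and the cutoff equals $1$. For $Y=H$ the cutoff can only decrease the observable. It therefore suffices to prove
$$\mathbb E\mathcal F(H)-\mathbb E\mathcal F(V+U)=\tilde O(N^{-1/12}).\tag{6.7}$$

**Deterministic bounds.** All derivatives of $\mathcal F$ are supported in $\{\Phi\le2\}$. On this set (3.1) gives, for microscopic $z$, $x,y\in\mathcal V$ and indices $c$,
$$|\Delta_{xy}(z)|\lessapprox\psi,\qquad|G_{xc}(z)|+|G_{cx}(z)|\lessapprox h_x(c):=|(M_0x)_c|+\psi.\tag{6.8}$$
Since $\|M_0x\|\lesssim1$ and $N^{-1}=\psi^3$, we have for integers $n\ge0$
$$N^{-1}\sum_ch_x(c)^n\lesssim\psi^{\min(n,3)}.\tag{6.9}$$

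View $\mathcal F$ as a function of the variables $\Delta_{xy}(z)/\psi$, noting that $\overline{\Delta_{xy}(z)}=\Delta_{yx}(\bar z)$. As $\nu_j$ has mass zero, $X_j$ is linear in these variables, with coefficients of total size $\tilde O(N\psi\cdot\psi^2)=\tilde O(1)$. By Hölder's inequality, the $j$-th partial derivatives of $\Phi$ have total size $O(|\mathcal V|^{j/p})=\tilde O(1)$ on $\{\Phi\le2\}$. The chain rule thus writes $\partial_{\alpha_1}\cdots\partial_{\alpha_q}\mathcal F$ as a combination of products
$$\prod_{i=1}^r\psi^{-1}\partial_{\boldsymbol\alpha_{I_i}}G_{x_iy_i}(z_i),\qquad I_1\sqcup\dots\sqcup I_r=\{1,\dots,q\}.\tag{6.10}$$
The coefficients do not depend on $\boldsymbol\alpha$ and have total size $\tilde O(1)$. Up to sign, a derivative of order $j$ of $G_{xy}$ is a sum of $j!$ *chains* $G_{xa_1}G_{b_1a_2}\cdots G_{b_jy}$. We call $a_1,b_j$ the *ends* of the chain.

Only $O(L)$ indices $c$ occur in $\mathcal N(\alpha)$, and the sum of $h_x(c)^2$ over them is $O(1)$. A chain of order $j$ therefore has $\ell^2$-norm $\tilde O(L^{(j-1)/2})$ on $\mathcal N(\alpha)^j$. Since $L^{1/2}\le\psi^{-1}$, it follows that for every $Y$
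$$\Big(\sum_{\boldsymbol\beta\in\mathcal N(\alpha)^q}|\partial_{\boldsymbol\beta}\mathcal F(Y)|^2\Big)^{1/2}\lessapprox\psi^{-q}.\tag{6.11}$$

**Interpolation.** Let $H_t=A+\sqrt t\,W+\sqrt{1-t}\,(V+U-A)$. We integrate by parts in the Gaussian matrix. For $W$ we apply Lemma A.1 to $\partial_\alpha\mathcal F(H_t)$, conditionally on $V+U$, as (6.11) permits. The second-order terms with $d(\alpha,\beta)\le L$ cancel, and
$$2\frac{\mathrm d}{\mathrm dt}\mathbb E\mathcal F(H_t)=\sum_{q=3}^{300}\frac{t^{q/2-1}}{(q-1)!}\sum_{\boldsymbol\alpha\in\mathcal A_q}\kappa(\boldsymbol\alpha)\mathbb E\partial_{\boldsymbol\alpha}\mathcal F-\sum_{d(\alpha,\beta)>L}\kappa(\alpha,\beta)\mathbb E\partial_\alpha\partial_\beta\mathcal F+\tilde O\Big(\frac{N^{-1/12}}{\sqrt t}\Big).\tag{6.12}$$
We show that each sum is $\tilde O(\psi^{1/2})=\tilde O(N^{-1/6})$, even without the expectation. Integration in $t$ then gives (6.7).

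**Power counting.** A *pattern* assigns to $\alpha_1=(a,b)$ a tuple in which each $\alpha_i$ is a fixed translate of $(a,b)$ or of $(b,a)$. Tuples with indices out of range are omitted. Every index in the tuple then has *type $a$* or *type $b$*, and each $\alpha_i$ contains one index of each type. Choose the orientations of the $\alpha_i$ successively along the trees in (2.3). This bounds $|\kappa|$ by $N^{-q/2}$ times a combination of indicator functions of patterns, with coefficients of total size $O(1)$. It therefore suffices to estimate one pattern.

Consider a product of $r$ chains from (6.10). Suppose that $n$ of its ends have one type and $n'\ge n$ have the other, so that $n+n'=2r$. At least $2r-q$ chains have order one, and each of these has one end of each type. Hence $n\ge2r-q$. By (6.8), (6.9) and Hölder's inequality, the average over $(a,b)$ of the modulus of (6.10) is $\tilde O(\psi^{-r+\min(n,3)+\min(n',3)})$.

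For $q=2$ this is $\tilde O(1)$. The patterns with $d(\alpha,\beta)>L$ have total coefficient $O(L^{-10})$, so the last sum in (6.12) is $\tilde O(NL^{-10})=\tilde O(N^{-3/5})$.

For $q\ge3$ we multiply by $N^{2-q/2}=\psi^{3q/2-6}$ and obtain $\tilde O(\psi^{e})$, where
$$e=\begin{cases}3q/2-6+r,&n'\le3,\\ 3q/2-r\ \ge\ q/2,&n\ge3,\\ 3q/2-3-r+n\ \ge\ q-3+n/2,&n<3<n'.\end{cases}$$
In the last case $r\ge2$, so $n\ge1$ if $q=3$. Thus $e\ge1/2$, with the single exception $q=3$, $r=1$, for which $e=-1/2$.

**The exceptional term.** Here the chains are $G_{xa_1}G_{b_1a_2}G_{b_2a_3}G_{b_3y}$. Replace the two inner factors by entries of $M_0$. By (6.8) the error carries an extra factor $\psi$, so it has $e=1/2$. After summation against $\kappa$, what remains is $-\psi^{-1}(GQG)_{xy}$.

The columns of $Q$ have norm $O(1/N)$. To see this, fix a pattern and an ordering $\pi$.

- If the two ends have different types, they determine $(a,b)$. Every entry of the contribution to $Q$ is then $O(N^{-3/2})$.
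- If both ends have type $a$, say, then each column has at most one nonzero entry. One of the two factors $M_0$ has indices of different types, so the sum over $b$ bounds this entry by $O(N^{-3/2}\sqrt N)$.

In particular $\|Q\|\lesssim N^{-1/2}$. Now write $GQG=M_0QM_0+M_0Q\Delta+\Delta QG$. Since the normalised columns of $Q=Q^*$ belong to $\mathcal V$, (6.8) and (6.9) give
$$|(GQG)_{xy}|\lessapprox N^{-1/2}+\frac\psi N\sum_c\big(h_x(c)+h_y(c)\big)\lesssim N^{-1/2}+\psi^2.$$
So this term is also $\tilde O(\psi^{1/2})$. ∎

## Appendix A. Auxiliary results

**Lemma A.1.** *Let $L=N^{4/25}$ and $\mathcal N=\mathcal N(\alpha)$. Let $f$ be a smooth function on Hermitian matrices such that $\big(\sum_{\boldsymbol\beta\in\mathcal N^m}|\partial_{\boldsymbol\beta}f|^2\big)^{1/2}\lessapprox\psi^{-m-1}$ everywhere, for $0\le m\le300$. Then*
$$\mathbb Ew_\alpha f(W)=\sum_{m=1}^{299}\frac1{m!}\sum_{\boldsymbol\beta\in\mathcal N^m}\kappa(\alpha,\boldsymbol\beta)\,\mathbb E\partial_{\boldsymbol\beta}f(W)+\tilde O(N^{-2-1/12}).$$

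*Proof.* Let $Z$ be $W$ with the entries in $\mathcal N$ set to zero. Put $w_*=1+\sqrt N\max_\beta|w_\beta|$, whose moments are $\tilde O(1)$ by (B). Since $|\mathcal N|\lesssim L^2$, the Cauchy–Schwarz inequality bounds terms of order $m$ by powers of $w_*$ times $\tilde O(b_m)$, where
$$b_m=N^{-(m+1)/2}L^m\psi^{-m-1}=N^{-1/6-m/150}.$$
Expand $f(W)$ and each $\partial_{\boldsymbol\beta}f(W)$ around $Z$, keeping derivatives of $f$ up to order $299$. The remainders contribute $\tilde O(b_{300})=\tilde O(N^{-2-1/6})$. Write $w_S=\prod_{i\in S}w_{\beta_i}$ and $[m]=\{1,\dots,m\}$. The difference of the two sides becomes
$$\sum_{m<300}\frac1{m!}\sum_{\boldsymbol\beta\in\mathcal N^m}\mathbb E\Big[\Big(w_\alpha w_{[m]}-\sum_{S\subset[m]}\kappa(\alpha,\boldsymbol\beta_S)\,w_{[m]\setminus S}\Big)\partial_{\boldsymbol\beta}f(Z)\Big].$$

Fix $\boldsymbol\beta$ and cut $(0,L]$ into $m+1$ equal intervals. One of them contains none of the distances $d(\alpha,\beta_i)$. It splits $[m]$ into an inner set $I$ and an outer set $I^c$. If $S\not\subset I$, then (2.3) gives $\kappa(\alpha,\boldsymbol\beta_S)$ an extra factor $O(L^{-s})$. In all other terms, (2.2) lets us factor out $\mathbb E[w_{I^c}\partial_{\boldsymbol\beta}f(Z)]$, with an error carrying the same factor. The coefficient of this expectation is
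$$\mathbb Ew_\alpha w_I-\sum_{S\subset I}\kappa(\alpha,\boldsymbol\beta_S)\,\mathbb Ew_{I\setminus S},$$
which vanishes by the moment–cumulant relation. The summand is therefore $O\big(L^{-s}N^{-(m+1)/2}\|w_*^m\partial_{\boldsymbol\beta}f(Z)\|_2\big)$. By Cauchy–Schwarz its sum over $\boldsymbol\beta$ is $\tilde O(L^{-12}b_m)$. Finally, $L^{-12}b_m\le N^{-2-13/150}\le N^{-2-1/12}$. ∎

**Lemma A.2.** *Let $f$ be real, smooth and supported in $[-\eta,4\eta]$, with $|f^{(j)}|\lesssim\ell^{-j}$ for $\ell=N^{-2/3-\epsilon}$ and each fixed $j$. There is a measure $\nu$ on microscopic points, with mass zero and variation $O(\eta)$, such that $\int(x-z)^{-1}\nu(\mathrm dz)$ is real and equals $f(x)+O(N^{-10})$ for all $x\in\mathbb R$.*

*Proof.* Put $\tilde f(x+\mathrm iy)=\sum_{j\le q}(\mathrm iy)^jf^{(j)}(x)/j!$ with $q=\lceil12/\epsilon\rceil$. Then $|\bar\partial\tilde f|\lesssim|y|^q\ell^{-q-1}$. Apply the Cauchy–Pompeiu formula on the strip $|y|\le\ell N^{-\epsilon}$. The area term is $O(N^{2\epsilon-q\epsilon})=O(N^{-10})$. The boundary term is the integral of $(x-z)^{-1}$ against $\nu=-\tilde f(z)\,\mathrm dz/(2\pi\mathrm i)$, and it is real by reflection symmetry. On the boundary $\tilde f$ is bounded, so $\nu$ has variation $O(\eta)$. The integral of $\tilde f$ along either boundary line is $\int f$. The two lines have opposite orientations, so $\nu$ has mass zero. ∎
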